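\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Crit}{\mathcal P}
\newcommand{\Att}{\mathcal W}
\newcommand{\Fam}{\mathcal A}

\title{Privacy Criteria and the Limits of Price Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform makes a public announcement about buyers' independent, bounded values, and a monopolist then designs a selling mechanism. The announcement must satisfy a privacy criterion. We allow every criterion that is preserved by garbling announcements, mixing disclosure rules, and scrambling each buyer's data. We show that any such criterion that treats buyers alike either prohibits all informative announcements or leaves the attainable consumer and producer surplus pairs unchanged. In particular, for every $\varepsilon>0$, a public lottery and one $\varepsilon$-differentially private bit attain the entire surplus triangle. If payments are capped at $B$, the triangle survives when $\varepsilon B$ is large. When $\varepsilon B$ is small, under a curvature condition, the attainable region has width of order $(\varepsilon B)^{1/3}$ and height of order $(\varepsilon B)^{2/3}$.
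\end{abstract}

\clearpage
\section{Introduction}

Privacy rules are often proposed as a defense against personalized pricing. \citet{KM} show that one natural rule provides no such defense: public signals that are independent of each buyer's value still attain the whole surplus triangle of \citet{BBM}. Their signal, however, can reveal a buyer's value exactly to someone who knows the other values. They observe that forbidding all leakage of this kind reduces the triangle to a point. Differential privacy and other standard criteria permit a small amount of such leakage. This paper asks which privacy criteria actually limit price discrimination.

We keep their model of a monopolist, several buyers with independent values, and a platform that commits to a public disclosure rule. Instead of fixing a definition of privacy, we require only that an admissible rule stay admissible when its output is garbled, when it is mixed with another admissible rule, and when each buyer's data are scrambled before use. Differential privacy, independence from individuals or coalitions, bounds on mutual information, and any combination of these have the three properties.

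Our main result characterizes the attainable welfare region under such a criterion. Call a buyer exposed if some admissible signal depends on her value. If at least two buyers are exposed and values are bounded, each exposed buyer contributes her entire surplus triangle to the region, and every other buyer contributes her no-disclosure outcome. The form and the strictness of the criterion are otherwise irrelevant. A criterion that treats buyers alike therefore either imposes silence or has no effect on the region.

An example conveys the idea. Two buyers have values uniform on $[0,1]$, and the platform announces $s\in\{-1,1\}$ with probability $\frac12[1+s\gamma(2v_1-1)(2v_2-1)]$. For small $\gamma>0$, this is almost a fair coin at every value profile. The seller offers buyer 1 the good at the price
\[
\frac12+\frac{3s(2v_2-1)}{2\gamma},
\]
computed from buyer 2's report, and treats buyer 2 symmetrically. Given $s$ and $v_1$, the expected price is exactly $v_1$, so the seller extracts all surplus. To reach the other vertices, we let the signal encode the price of a buyer's market segment instead of her value. The seller can then estimate that price without bias, but he cannot distinguish buyers within a segment. This second property preserves information rents.

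The price in the example is volatile, so we next cap payments at $B$. Under $\varepsilon$-differential privacy, the order of the attainable welfare effects is determined by $\varepsilon B$. The whole triangle is attainable once $\varepsilon B$ exceeds a constant. Below that level, disclosure can move consumer surplus in either direction by order $(\varepsilon B)^{1/3}$ and raise producer surplus by order $(\varepsilon B)^{2/3}$, and no more. Thus, even with payments comparable to the value of the good, the welfare effect of an $\varepsilon$-private signal can be much larger than $\varepsilon$. Finally, we show that one private bit also reproduces finite segmentations in auctions and in multiproduct monopoly.

\subsection{Related literature}

\citet{BBM} derive the surplus triangle for a single market. \citet{KM} attain it with signals independent of each value, the notion of privacy studied by \citet{RRG}. We use their deterministic segmentations, stated as Lemma~\ref{lem:keys}, but we replace their disclosure rule and their mechanism. \citet{KMY} show that public signals with the same independence property implement every Bayes correlated equilibrium of a finite-action game with atomless, absolutely continuous types. Both papers use a player's type to decode the signal. Differential privacy rules out such decoding.

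\citet{SY} study signals that are independent of protected characteristics. \citet{FJMM} mask market segments at random and find that the welfare region changes with the strength of the masking. Their seller posts a price in each segment. In our model, the seller may also use other buyers' reports, and the strength of the criterion ceases to matter.

Differential privacy is due to \citet{DMNS}. Our garbling and mixing requirements are the axioms of \citet{KL}, and \citet{BPP} use a different pre-processing axiom in their foundation for differential privacy. \citet{DN} prove that useful disclosure cannot prevent an adversary with side information from learning about individuals. Our result concerns equilibrium welfare, and it holds even when no observer can change the odds of any one buyer's values by more than a factor $e^\varepsilon$.

That weak correlation can be exploited through large bets is the insight of \citet{CM}, \citet{RS}, and \citet{MR}. \citet{Kraehmer} combines information design with such extraction. These papers concern the seller's best outcome. We need correlation under which a prescribed rent survives against \emph{every} mechanism, and we need to produce it from an arbitrary informative rule.

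\citet{Robert} and \citet{KW} show that limits on transfers or risk bearing restore continuity near independence. Our second theorem gives the rate. The exponent $2/3$ was found by \citet{BBC} for one buyer whose incentive constraints are relaxed by a constant, with an upper bound that carries a logarithmic factor. Our upper bound reduces to their problem, for which we give a direct estimate that also controls consumer surplus. Our lower bound requires a different construction, because incentives must hold exactly and the seller must be optimizing.

\section{Model}\label{sec:model}

\subsection{Environment}

The environment is that of \citet{KM}. There are $n\ge2$ buyers with unit demand and one seller, who can supply all of them at no cost. Everyone maximizes an expected quasilinear payoff. Buyer $i$ knows her own value $v_i$. Values are independent, and $v_i$ has a continuous distribution function $F_i$ with $F_i(0)=0$ and a finite mean. Values are \emph{bounded} if $F_i(\bar v)=1$ for some $\bar v$ and all $i$. Values and reports range over $[0,\bar v]$ in that case and over $[0,\infty)$ otherwise.

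We assume that $R_i(p)=p[1-F_i(p)]$ has a unique maximizer $p_i^*$, and we put $r_i=R_i(p_i^*)>0$. For a distribution $Q$, let $\rho(Q)=\sup_{p\ge0}pQ([p,\infty))$. A price that attains this supremum is a \emph{monopoly price} for $Q$.

\subsection{Information and timing}

A \emph{disclosure rule} is a kernel $\sigma$ from value profiles to a standard Borel space of signals. The platform announces a rule and then publishes $s\sim\sigma(\cdot\mid v)$. Having seen $s$, the seller commits to a mechanism. Each buyer then acts on the basis of $(s,v_i)$.

A \emph{privacy criterion} is a nonempty collection $\Crit$ of rules, called \emph{admissible}, that is closed under three operations.
\begin{description}
\item[Garbling.] Pass the signal of an admissible rule through a kernel that does not depend on $v$.
\item[Mixing.] Take a convex combination of two admissible rules with the same signal space.
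\item[Scrambling.] For each $i$, choose a kernel $N_i$ that preserves $F_i$. Draw $v_i'\sim N_i(\cdot\mid v_i)$ independently across buyers, and apply an admissible rule to $v'$.
\end{description}
The first two operations together allow the platform to randomize among finitely many admissible rules and announce which one it used. Buyer $i$ is \emph{exposed} if, under some admissible rule, $s$ is not independent of $v_i$ conditional on $v_{-i}$.

The following are privacy criteria, and so is any intersection of them.\footnote{Garbling and mixing are immediate for the first two and follow from data processing and convexity for the third. For scrambling, two profiles that differ in one coordinate can be scrambled so that they still differ in at most that coordinate, which gives the first case. Given $v_C$, the scrambled values outside $C$ follow the prior and are independent of $v_C'$, which gives the second. The third is data processing again.}
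\begin{enumerate}
\item \emph{$\varepsilon$-differential privacy}, $\varepsilon>0$: $\sigma(E\mid v)\le e^\varepsilon\sigma(E\mid v')$ for every event $E$ and all profiles $v,v'$ that differ in one coordinate.
\item \emph{Coalition independence}: $s$ is independent of $v_C$ for every $C$ in a given family of proper subsets of the buyers. The singletons give the criterion of \citet{KM}.
\item \emph{Bounded information}: the mutual information between $s$ and $v$ is at most a given positive number.
\end{enumerate}

A \emph{score} for buyer $i$ is a measurable function $a_i$ of her value with $|a_i|\le1$ and $\Exp[a_i]=0$. For a nonempty set $A$ of buyers, a \emph{parity rule on $A$ with strength $\gamma\in(0,1)$} has the form
\begin{equation}\label{eq:parity}
\sigma(s\mid v)=\frac12\Bigl[1+s\gamma\prod_{i\in A}a_i(v_i)\Bigr],\qquad s\in\{-1,1\}.
\end{equation}
A parity rule on all $n$ buyers is independent of every proper coalition, has mutual information at most $\gamma^2$, and is $\varepsilon$-differentially private if $\gamma\le\tanh(\varepsilon/2)$. Hence every buyer is exposed under any finite combination of the three examples.

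\subsection{Mechanisms and incentives}

A direct mechanism consists of measurable allocation probabilities $x_i(s,\hat v)\in[0,1]$ and transfers $t_i(s,\hat v)\in\mathbb R$, where $\hat v$ is the profile of reports. Buyers report truthfully in equilibrium. Fix a regular conditional law of $v_{-i}$ given $(s,v_i)$, and let
\[
\mathcal U_i(z\mid s,v_i)=\Exp\bigl[v_ix_i(s,z,v_{-i})-t_i(s,z,v_{-i})\bigm|s,v_i\bigr].
\]
The mechanism is \emph{feasible} if its truthful transfers are integrable and, for each $i$ and all $(s,v_i)$ in a set of probability one, these expectations are well defined and
\[
\mathcal U_i(v_i\mid s,v_i)\ge\mathcal U_i(z\mid s,v_i)\ \text{ for every report }z,
\qquad \mathcal U_i(v_i\mid s,v_i)\ge0 .
\]
We call these constraints IC and IR. A feasible mechanism is \emph{seller-optimal} if, for every feasible alternative, its expected revenue given $s$ is almost surely at least that of the alternative.

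\subsection{Welfare}

Let $u_i=\Exp[v_ix_i-t_i]$ and $\pi_i=\Exp[t_i]$. Consumer surplus is $u=\sum_iu_i$ and producer surplus is $\pi=\sum_i\pi_i$. The set $\Att(\Crit)$ consists of the pairs $(u,\pi)$ generated by an admissible rule and a seller-optimal mechanism.

Posting $p_i^*$ to buyer $i$ gives the pair $(u_i^0,r_i)$, where $u_i^0=\Exp[(v_i-p_i^*)^+]$. Her surplus triangle is
\[
T_i=\{(u_i,\pi_i):u_i\ge0,\ \pi_i\ge r_i,\ u_i+\pi_i\le\Exp[v_i]\}.
\]
Write $u^0=\sum_iu_i^0$, $\pi^*=\sum_ir_i$, and $w^*=\sum_i\Exp[v_i]$. The triangles are homothetic, so their Minkowski sum is
\[
T=\{(u,\pi):u\ge0,\ \pi\ge\pi^*,\ u+\pi\le w^*\}.
\]

\section{The Attainable Region}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Crit$ be a privacy criterion, let $I$ be its set of exposed buyers, and suppose that $|I|\ne1$. If values are bounded, then
\begin{equation}\label{eq:region}
\Att(\Crit)=\sum_{i\in I}T_i+\sum_{i\notin I}\{(u_i^0,r_i)\}.
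\end{equation}
For general values, $\Att(\Crit)$ is contained in the right-hand side and contains its interior. Each of these pairs can be attained by a signal consisting of one bit and a public lottery with three outcomes.
\end{theorem}

If the criterion treats buyers alike, then $I$ is empty or contains everyone, and the region is $\{(u^0,\pi^*)\}$ or $T$. In particular, with bounded values, all of $T$ is attainable by signals that are both $\varepsilon$-differentially private and independent of every $n-1$ buyers, however small $\varepsilon$ is.

Neither qualification in the theorem can be dropped. Suppose that the signal must be $\varepsilon$-differentially private and may depend only on $v_1$. Values then remain independent given the signal, and revenue from buyer 1 is at most $e^\varepsilon r_1$ by Lemma~\ref{lem:single} below. If some buyer has unbounded support, differential privacy excludes the edge $u=0$.\footnote{That buyer pays at least $r_i>0$ on average. Hence some type $z$ is served with probability $q>0$ and has a finite expected absolute transfer $\tau$. By reporting $z$ after every signal, type $v_i$ obtains at least $e^{-\varepsilon}qv_i-e^\varepsilon\tau$, which is positive for large $v_i$.}

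The proof has two parts. We first show that an arbitrarily weak sum of parity signals implements any segmentation with bounded prices. We then show that every criterion admits such a signal on its exposed buyers.

\subsection{Disclosure and optimal prices}

We begin with the standard single-buyer bound \citep{Myerson}, in a form that requires incentives only on a set of full measure.

\begin{lemma}\label{lem:single}
Let $Q$ have a finite mean, and let $Q(Z)=1$. Suppose that $q\colon Z\to[0,1]$ and an integrable $t\colon Z\to\mathbb R$ satisfy $vq(v)-t(v)\ge\max\{0,\,vq(z)-t(z)\}$ for all $v,z\in Z$. Then there are $P_0\ge0$ and a measure $G$ on $[0,\infty)$ of mass at most one such that $vq(v)-t(v)=P_0+\int(v-p)^+G(dp)$ on $Z$, and
\[
\int t\,dQ\le-P_0+\int pQ([p,\infty))\,G(dp)\le\rho(Q).
\]
\end{lemma}

\begin{proof}
The function $P(v)=\max\{0,\sup_{z\in Z}[vq(z)-t(z)]\}$ is convex, nondecreasing, and $1$-Lipschitz, and it equals $vq(v)-t(v)$ on $Z$. Let $P_0=P(0)$, and let $G([0,v])$ be the right derivative of $P$. For $v\in Z$, the number $q(v)$ is a subgradient of $P$ at $v$, so $q(v)\le G([0,v])$. Thus $t(v)=vq(v)-P(v)\le-P_0+\int p\one\{p\le v\}\,G(dp)$. Integrating gives the result.
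\end{proof}

A \emph{key} is a measurable function $k_i=g_i(v_i)\in[0,1]$. Let $Q_i(k)$ be the conditional law of $v_i$ given $k_i=k$.

\begin{lemma}\label{lem:upper}
Suppose that a rule has finitely many signals and that $\sigma(s\mid v)$ is positive and depends on $v$ only through the keys. Then every feasible mechanism satisfies $\Exp[t_i\mid s,k_i]\le\rho(Q_i(k_i))$ almost surely.
\end{lemma}

\begin{proof}
The density of $v$ given $s$, relative to the product prior, depends on $v_i$ only through $k_i$. Hence, given $(s,k_i=k)$, the value $v_i$ has law $Q_i(k)$ and is independent of $v_{-i}$. The law of $v_{-i}$ given $(s,v_i)$ almost surely equals its law given $(s,k_i)$. Therefore, for almost every $(s,k)$, there is a set of $Q_i(k)$-measure one whose types have key $k$, share one belief about $v_{-i}$, and satisfy IC and IR. By Fubini's theorem, we may also assume that their truthful transfers are integrable under this belief and that the averaged transfer is $Q_i(k)$-integrable. Average the allocation and the transfer under the common belief, and apply Lemma~\ref{lem:single}.
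\end{proof}

A \emph{segmentation} for buyer $i$ is a key that is not almost surely constant, together with a measurable function $p_i\colon[0,1]\to[0,\infty)$ such that $p_i(k_i)$ is almost surely a monopoly price for $Q_i(k_i)$. Its \emph{surplus pair} is the pair $(u_i,\pi_i)$ obtained by posting $p_i(k_i)$.

\begin{proposition}\label{prop:price}
Let $|I|\ge2$, and let $\Fam$ be a family of nonempty sets with union $I$. For each $i\in I$, fix a segmentation with a bounded price function. There are scores $a_i$, depending only on the keys, such that for all small $\gamma>0$ the rule
\begin{equation}\label{eq:rule}
\sigma(s\mid v)=\frac12\Bigl[1+s\gamma\sum_{A\in\Fam}\prod_{i\in A}a_i\Bigr],\qquad s\in\{-1,1\},
\end{equation}
has a seller-optimal mechanism that yields the surplus pair of the segmentation for each $i\in I$ and the pair $(u_i^0,r_i)$ for each $i\notin I$.

If $\Fam$ consists only of the set of all buyers, every $\gamma\in(0,1)$ works, and the transfers are bounded by a constant multiple of $1/\gamma$.
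\end{proposition}

\begin{proof}
\textit{The scores.}
Let all prices lie in $[0,L]$. If $p_i(k_i)$ is almost surely constant, take $a_i=k_i-\Exp[k_i]$ and post that constant price. Post $p_i^*$ to each buyer outside $I$, and give her a constant key. For the remaining buyers, put $m_i=\Exp[e^{p_i(k_i)}]$ and
\[
a_i=e^{-L}\bigl(e^{p_i(k_i)}-m_i\bigr),\qquad \ell_i(a)=\log(m_i+e^La).
\]
Then $p_i(k_i)=\ell_i(a_i)$. On the interval $J_i\subset[-1,1]$ where $0\le\ell_i\le L$, we have $0<\ell_i'\le e^L$ and $\ell_i''\le-1$. Every score has positive variance. By independence, the products $\prod_{j\in A}a_j$, $A\subset I$, are therefore nonzero and mutually orthogonal. Assume from now on that $\gamma|\Fam|<1$.

\textit{Beliefs.}
Fix one of the remaining buyers $i$ and a signal $s$. Write the sum in \eqref{eq:rule} as $a_iH+K$, where
\[
H=\sum_{A\in\Fam:\,i\in A}\ \prod_{j\in A\setminus\{i\}}a_j,
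\qquad
K=\sum_{A\in\Fam:\,i\notin A}\ \prod_{j\in A}a_j .
\]
We have $\Exp[K]=0$ and $\Exp[H]=\chi$, where $\chi=1$ if $\{i\}\in\Fam$ and $\chi=0$ otherwise. Given $(s,v_i)$, the density of $v_{-i}$ relative to its prior is
\begin{equation}\label{eq:belief}
\frac{1+s\gamma K+s\gamma a_iH}{1+s\gamma\chi a_i}.
\end{equation}

The functions $1+s\gamma K$ and $H$ are linearly independent. Otherwise, taking expectations gives $H=\chi(1+s\gamma K)$. Since $H\ne0$, this means $\chi=1$ and $H-1=s\gamma K$. Each product of scores has coefficient $0$ or $1$ on the left and $0$ or $s\gamma$ on the right. Because $0<\gamma<1$, both sides vanish. Then $\Fam=\{\{i\}\}$, which contradicts $|I|\ge2$.

Let $Y_0,Y_1$ be the basis dual to $(1+s\gamma K,\ s\gamma H)$ in the span of these two functions, for the inner product given by the prior. They are bounded functions of $v_{-i}$, and \eqref{eq:belief} gives
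\begin{equation}\label{eq:estimators}
\Exp[Y_0\mid s,v_i]=\frac1{1+s\gamma\chi a_i},
\qquad
\Exp[Y_1\mid s,v_i]=\frac{a_i}{1+s\gamma\chi a_i}.
\end{equation}

\textit{The mechanism.}
Put $\psi(a)=(1+s\gamma\chi a)\ell_i(a)$. On $J_i$ we have $\psi''\le-(1-\gamma)+2\gamma e^L$, so $\psi$ is concave when $\gamma$ is small. Let $\hat a$ be the score of buyer $i$'s report $\hat v_i$. If $\hat v_i<\ell_i(\hat a)$, she receives nothing and pays nothing. Otherwise she receives the good and pays
\[
\psi(\hat a)Y_0+\psi'(\hat a)(Y_1-\hat aY_0),
\]
where $Y_0$ and $Y_1$ are evaluated at the other buyers' reports. This transfer is bounded. By \eqref{eq:estimators} and concavity, its expectation given $(s,v_i)$ is
\[
\frac{\psi(\hat a)+\psi'(\hat a)(a_i-\hat a)}{1+s\gamma\chi a_i}
\ge\frac{\psi(a_i)}{1+s\gamma\chi a_i}=p_i(k_i),
\]
with equality when $\hat a=a_i$. Thus no report obtains the good for less than $p_i(k_i)$ in expectation, while the truthful report yields $(v_i-p_i(k_i))^+$. The mechanism is feasible and generates the required surplus pairs.

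\textit{Optimality.}
Given $(s,k_i)$, the value $v_i$ has law $Q_i(k_i)$, so buyer $i$'s expected payment is $\rho(Q_i(k_i))$. This also holds for buyers who face a posted price. By Lemma~\ref{lem:upper}, no feasible mechanism collects more from any buyer after either signal.

If $\Fam$ consists only of the set of all buyers, then $K=0$ and $\chi=0$. Hence $\psi=\ell_i$ is concave for every $\gamma$, and
\begin{equation}\label{eq:simple}
Y_0=1,\qquad
Y_1=\frac s\gamma\prod_{j\ne i}\frac{a_j}{\Exp[a_j^2]} .
\end{equation}
This proves the last assertion.
\end{proof}

\subsection{Signals that a criterion must admit}

Call a set $A$ of buyers \emph{active} if there is $\gamma_A>0$ such that every parity rule on $A$ with strength at most $\gamma_A$ is admissible, whatever its scores. The next lemma isolates one term of the decomposition of \citet{Hoeffding} and then reshapes it by scrambling.

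\begin{lemma}\label{lem:active}
Every exposed buyer belongs to an active set of exposed buyers.
\end{lemma}

\begin{proof}
\textit{Find an interaction.}
Let $i$ be exposed. For some admissible $\sigma$ and some event $E$, the function $\phi(v)=\sigma(E\mid v)$ is not almost surely equal to $\Exp[\phi\mid v_{-i}]$. Products of bounded functions of single coordinates span a dense subspace of $L^2$. Hence there are bounded $h_j(v_j)$ with
\[
0\ne\Exp\Bigl[(\phi-\Exp[\phi\mid v_{-i}])\prod_jh_j\Bigr]
=\Exp\Bigl[\phi\,(h_i-\Exp[h_i])\prod_{j\ne i}h_j\Bigr].
\]
Split each $h_j$ into its mean and its centered part, and expand the product. After rescaling, we obtain a set $A\ni i$ and scores $b_j$ such that
\[
\beta=\Exp\Bigl[\phi\prod_{j\in A}b_j\Bigr]>0 .
\]
Every $j\in A$ is exposed. Otherwise $\phi$ would almost surely be a function of $v_{-j}$, and $\beta$ would be zero.

\textit{Reshape the interaction.}
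Let $a_j$, $j\in A$, be arbitrary scores. For a sign vector $e\in\{-1,1\}^A$, scramble with
\[
N_j(dz\mid v_j)=[1+e_ja_j(v_j)b_j(z)]\,F_j(dz)\quad(j\in A),
\qquad N_j(\cdot\mid v_j)=F_j\quad(j\notin A).
\]
These are probability kernels because $\Exp[b_j]=0$, and they preserve $F_j$ because $\Exp[a_j]=0$. Apply $\sigma$ to the scrambled profile. Output $\prod_{j\in A}e_j$ if the signal lies in $E$, and output the opposite sign otherwise. Finally, mix uniformly over $e$ without announcing it.

The resulting rule is admissible. At every profile $v$, the mean of its output is
\[
2^{-|A|}\sum_e\Bigl(\prod_{j\in A}e_j\Bigr)\int(2\phi(z)-1)\prod_{j\in A}[1+e_ja_j(v_j)b_j(z_j)]\prod_{j=1}^nF_j(dz_j).
\]
Averaging over $e$ removes every term of the expanded product except the one that contains all $e_j$. The mean is therefore $2\beta\prod_{j\in A}a_j(v_j)$. A further garbling gives the parity rule of any strength below $2\beta$. Since $\beta$ does not depend on the scores $a_j$, the set $A$ is active.
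\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the following result, which holds under the assumptions of Section~\ref{sec:model}.

\begin{lemma}[{\citealp[Lemmas 1--3]{KM}}]\label{lem:keys}
For each buyer $i$ and each vertex of $T_i$, there is a segmentation whose key is uniform on $[0,1)$ and whose surplus pair is that vertex.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Bounds.}
Fix an admissible rule and a seller-optimal mechanism. The seller could replace buyer $i$'s allocation and transfer by the posted price $p_i^*$ without affecting anyone else. Hence $\pi_i\ge r_i$. IR gives $u_i\ge0$, and $x_i\le1$ gives $u_i+\pi_i\le\Exp[v_i]$. Thus $(u_i,\pi_i)\in T_i$.

If $i$ is not exposed, then $v_i$ is independent of $(s,v_{-i})$. Averaging over $(s,v_{-i})$ produces a single-buyer mechanism to which Lemma~\ref{lem:single} applies. We obtain $r_i\le\pi_i\le-P_0+\int R_i\,dG$. Since $p_i^*$ is the unique maximizer of $R_i$, we must have $P_0=0$, and $G$ must be the unit mass at $p_i^*$. Hence $(u_i,\pi_i)=(u_i^0,r_i)$. This proves one inclusion in \eqref{eq:region}. If $I$ is empty, a constant signal and the prices $p_i^*$ complete the proof. Assume now that $|I|\ge2$.

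\textit{Attaining the vertices.}
By Lemma~\ref{lem:active}, $I$ is the union of a family $\Fam$ of active sets. The rule \eqref{eq:rule} is the uniform mixture of the parity rules on the sets $A\in\Fam$ with strength $\gamma|\Fam|$. It is therefore admissible for all small $\gamma$.

Each vertex of the set in \eqref{eq:region} is obtained by choosing the same vertex of $T_i$ for all $i\in I$. Take the corresponding segmentations from Lemma~\ref{lem:keys}. If values are bounded, monopoly prices are almost surely at most $\bar v$, so the price functions can be taken to be bounded. Proposition~\ref{prop:price} then attains the vertex.

For general values, replace every key $k$ with $p_i(k)>L$ by the single key $1$. Charge this pooled segment one of its monopoly prices, which exists because its distribution is continuous and has a finite mean. For large $L$, this is a segmentation with a bounded price function. Each coordinate of its surplus pair differs from the original by at most $\Exp[v_i\one\{p_i(k_i)>L\}]$, which tends to zero as $L\to\infty$. Thus Proposition~\ref{prop:price} attains pairs arbitrarily close to each vertex.

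\textit{Mixing the constructions.}
Let the platform draw one of three such rules independently of $v$, and announce the draw along with the bit. This rule is admissible. Conditional on the draw, beliefs are those of the selected rule. Hence any feasible mechanism restricts to a feasible mechanism for that rule, and using the corresponding optimal mechanism after each draw is seller-optimal. Every convex combination of the three pairs is attained. This gives the whole triangle for bounded values. In general, it gives every interior point, since such a point lies in the convex hull of any three points close enough to the vertices.
\end{proof}

\section{Bounded Payments}\label{sec:bounded}

The transfers built from \eqref{eq:simple} grow as the signal weakens. We now ask how much protection differential privacy provides when the seller must keep $|t_i|\le B$. Let $\Att(\varepsilon,B)$ be the set of pairs generated by an $\varepsilon$-differentially private rule and a mechanism that is optimal among the feasible mechanisms obeying this cap.

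In this section, values are bounded, each $F_i$ has a bounded density, and there are $\lambda,\Lambda>0$ such that
\begin{equation}\label{eq:curvature}
\lambda(p-p_i^*)^2\le r_i-R_i(p)\le\Lambda(p-p_i^*)^2
\qquad\text{for all }p\in[0,\bar v]\text{ and all }i .
\end{equation}
Condition \eqref{eq:curvature} holds whenever each $R_i$ is twice differentiable at $p_i^*$ with $R_i''(p_i^*)<0$.

\begin{theorem}\label{thm:bounded}
There are constants $c,C>0$, depending only on $\bar v$ and $F_1,\ldots,F_n$, with the following properties. Let $0<\varepsilon\le1$, $B\ge2\bar v$, and $\eta=\min\{\varepsilon B,1\}$.
\begin{enumerate}
\item[(a)] If $\varepsilon B\ge C$, then $\Att(\varepsilon,B)=T$.
\item[(b)] Every $(u,\pi)\in\Att(\varepsilon,B)$ satisfies $|u-u^0|\le C\eta^{1/3}$ and $0\le\pi-\pi^*\le C\eta^{2/3}$.
\item[(c)] The set $\Att(\varepsilon,B)$ contains a pair with $u\ge u^0+c\eta^{1/3}$ and a pair with $u\le u^0-c\eta^{1/3}$. Both pairs have $\pi\ge\pi^*+c\eta^{2/3}$.
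\end{enumerate}
The signals in (a) and (c) can be chosen independent of every proper coalition of buyers.
\end{theorem}

Payments of order $1/\varepsilon$ are thus necessary and sufficient for the whole triangle. For a fixed cap, differential privacy does protect buyers as $\varepsilon\to0$, but only at a cube-root rate.

The exponents have a simple source. Divide the values near $p_i^*$ into alternating intervals of length about $\Delta$, and assign these intervals to two segments. This raises revenue by about $\Delta$. It can be done so that each segment has many monopoly prices, spread over a window of length $\sqrt\Delta$. By randomizing among them, the seller can offer two menus whose payoffs differ by only about $\Delta^{3/2}$. A bet with stakes $B$ can impose an expected fine of about $\varepsilon B$ for claiming the wrong segment. Hence $\Delta^{3/2}$ can be of order $\varepsilon B$, and the average price can move by order $\sqrt\Delta$. Appendix~\ref{sec:boundedproof} proves the theorem.

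\section{Auctions and Multiple Products}\label{sec:general}

The construction is not specific to one good in unlimited supply. Let buyers have independent types $\theta_i$ in standard Borel spaces. The seller chooses a lottery over a finite set $X$ of outcomes and bears a cost $\zeta(x)$. Buyers' values for outcomes are private, bounded, and measurable. Rules, criteria, and feasibility are defined as before, and the seller maximizes profit. We consider two classes of problems.
\begin{itemize}
\item In a \emph{single-parameter} problem, $\theta_i=v_i\ge0$ has a continuous distribution, $X\subset[0,1]^n$, and buyer $i$ values $x$ at $v_ix_i$. This covers auctions with arbitrary supply constraints, as well as public goods.
\item In a \emph{separable} problem, $X=\prod_iX_i$, buyer $i$ cares only about $x_i$, and the cost is additive across buyers. This covers multiproduct monopoly with multidimensional tastes.
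\end{itemize}

Let each key $k_i=g_i(\theta_i)$ now take finitely many integer values, at least three, each with positive probability. For every key profile $k$, let $M^k$ be a mechanism with bounded transfers that is optimal when $k$ is public. This is the kind of segmentation studied, for example, by \citet{ABMW} in auctions and by \citet{HS} with multiple products.

\begin{theorem}\label{thm:general}
Consider a single-parameter or separable problem and a privacy criterion under which the set of all buyers is active. There are an admissible one-bit rule and a seller-optimal mechanism that select the same lottery as $M^{g(\theta)}$ at every type profile $\theta$. Every buyer and the seller receive the same ex ante payoff as under public disclosure of the keys.
\end{theorem}

The hypothesis holds for every finite combination of the examples in Section~\ref{sec:model}. Appendix~\ref{sec:generalproof} gives the proof.

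\section{Discussion}\label{sec:discussion}

The usual guarantees of privacy bound what can be learned about a person. Price discrimination does not require the seller to learn much, because a risk-neutral buyer responds only to her expected payment. Theorem~\ref{thm:main} shows that any criterion with the three closure properties, once it permits information about two buyers, lets the platform arrange those expected payments as it would with no criterion at all.

Closure under garbling is normally regarded as harmless, but here it has economic content. Suppose that each buyer generates a bit $y_i\in\{-1,1\}$ with mean $\delta a_i(v_i)$, where $\delta$ is small. If all the bits are published, values remain independent, and revenue is at most $(1+\delta)\pi^*$. If only their product is published, the rule is a parity rule with strength $\delta^n$. With bounded values and suitable scores, the seller then earns $w^*$. Discarding information helps him because a buyer can no longer see the evidence that will determine her payment. The example also shows that the platform never needs to observe the values themselves.

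Protection must therefore involve limits on the seller's contracts, or a criterion that lacks one of the closure properties. Theorem~\ref{thm:bounded} measures the effect of a cap on payments. Requiring IC and IR to hold for every profile of the other buyers' values is also effective. Under $\varepsilon$-differential privacy, the law of $v_i$ given $(s,v_{-i})$ has density at most $e^\varepsilon$ relative to $F_i$, so Lemma~\ref{lem:single} then bounds revenue by $e^\varepsilon\pi^*$. For this reason, the ex post posted prices of \citet{KM} cannot attain the triangle under strict differential privacy. Our mechanisms rely on interim constraints.

Finally, we have assumed independent values throughout. With correlation, the seller can already bet on other buyers' reports without disclosure, and we do not characterize the attainable region in that case. Continuity of the distributions enters the proof of Theorem~\ref{thm:main} only through Lemma~\ref{lem:keys} and the pooling step. With atoms, Proposition~\ref{prop:price} still implements every deterministic segmentation with bounded prices, but those segmentations need not reach the vertices.

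\clearpage
\appendix
\numberwithin{lemma}{section}
\section{Proof of Theorem~\ref{thm:bounded}}\label{sec:boundedproof}

Constants $C_1,C_2,\ldots$ depend only on $\bar v$ and the distributions. When we treat one buyer, we omit her subscript and let $\bar f$ bound her density. Put $\gamma=\tanh(\varepsilon/2)$, so that $\gamma\ge\varepsilon/3$.

\subsection{The whole triangle}

The bounds in the proof of Theorem~\ref{thm:main} use only the posted prices $p_i^*\le B$. Hence $\pi_i\ge r_i$ for every buyer, and $\Att(\varepsilon,B)\subset T$.

Apply Proposition~\ref{prop:price} to the three vertex segmentations, with the parity rule of strength $\gamma$ on all buyers. The transfers are at most $C_1/\varepsilon$ in absolute value, so they obey the cap if $\varepsilon B\ge C_1$. The mechanisms are optimal without the cap and therefore also with it. A public lottery over the three rules proves (a).

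\subsection{The upper bounds}

Put $\delta=3\varepsilon B$. Since $T$ is bounded, it suffices to prove (b) when $\delta\le1$.

\textit{Reduce to approximate incentives.}
Fix a rule, an optimal capped mechanism, and a buyer $i$. Let $q(z)$ and $t(z)$ be her allocation and transfer at report $z$, averaged over $v_{-i}$ drawn from the prior and $s\sim\sigma(\cdot\mid z,v_{-i})$. Write $U(v)=vq(v)-t(v)$.

Differential privacy bounds the total variation distance between $\sigma(\cdot\mid v,v_{-i})$ and $\sigma(\cdot\mid z,v_{-i})$ by $1-e^{-\varepsilon}\le\varepsilon$. Her realized payoff lies in an interval of length $\bar v+2B\le3B$. Integrating IC and IR over the signal therefore gives, on a set $Z$ of full measure,
\[
U(v)\ge0,\qquad U(v)\ge vq(z)-t(z)-\delta\qquad(v,z\in Z).
\]
Define $P(v)=\max\{0,\sup_{z\in Z}[vq(z)-t(z)]\}$ on $[0,\bar v]$, and extend it to the right with slope one. Then
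\[
P(v)=P(0)+\int(v-p)^+G(dp)
\]
for a probability measure $G$ on $[0,\bar v]$, and $P-\delta\le U\le P$ on $Z$. For $v\in Z$ and $d>0$, we have $P(v+d)\ge U(v)+dq(v)\ge P(v)-\delta+dq(v)$. By convexity,
\begin{equation}\label{eq:subgradient}
q(v)\le G([0,v+d))+\delta/d .
\end{equation}

\textit{Bound the payment.}
Choose $\kappa>0$ with $4\kappa\bar v\le1$ and $8\kappa\bar v\bar f\le\lambda$. Apply \eqref{eq:subgradient} with
\[
d(v)=\delta^{2/3}+\kappa(v-p^*)^2 .
\]
Since $t(v)\le vq(v)-P(v)+\delta$, integration gives
\begin{equation}\label{eq:payment}
\pi_i\le\delta+\bar v\delta\,\Exp\Bigl[\frac1{d(v)}\Bigr]-P(0)
+\int\Bigl[R(p)+\bar v\Pr\bigl(v<p<v+d(v)\bigr)\Bigr]G(dp).
\end{equation}
We have $\Exp[1/d(v)]\le\bar f\int_{\mathbb R}dy/(\delta^{2/3}+\kappa y^2)\le4\bar f\kappa^{-1/2}\delta^{-1/3}$. If $v,p\in[0,\bar v]$ and $0<p-v<d(v)$, then
\[
p-v<\delta^{2/3}+2\kappa(p-p^*)^2+2\kappa(p-v)^2
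\le\delta^{2/3}+2\kappa(p-p^*)^2+\tfrac12(p-v).
\]
The probability in \eqref{eq:payment} is thus at most $\bar f[2\delta^{2/3}+4\kappa(p-p^*)^2]$. Using \eqref{eq:curvature}, we obtain
\begin{equation}\label{eq:stability}
\pi_i\le r+C_2\delta^{2/3}-P(0)-\frac\lambda2\int(p-p^*)^2G(dp).
\end{equation}
This is the bound on producer surplus.

\textit{Bound consumer surplus.}
Since $\pi_i\ge r$, inequality \eqref{eq:stability} shows that $P(0)$ and $\int(p-p^*)^2dG$ are at most a constant times $\delta^{2/3}$. By the Cauchy--Schwarz inequality,
\[
|u_i-u_i^0|\le\delta+P(0)+\int|p-p^*|\,G(dp)\le C_3\delta^{1/3}.
\]
Summing over buyers proves (b).

\subsection{Two segments with interlaced prices}

\begin{lemma}\label{lem:interlace}
There is a constant $C_4$ with the following property. For every sufficiently small $\Delta>0$, put $h=(r+\Delta)/2$ and $\omega=\sqrt\Delta$. There are a key $k\in\{0,1\}$ and finite sets $Z_0,Z_1\subset(0,\bar v)$ such that, for $j=0,1$:
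\begin{enumerate}
\item[(i)] $p\Pr(v\ge p,\ k=j)\le h$ for every $p$, with equality on $Z_j$;
\item[(ii)] every subinterval of $[p^*-2\omega,\,p^*+2\omega]$ of length $2C_4\Delta$ meets $Z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Define the key.}
Take $\Delta<r$, so that $h<r<2h$. Put $\Phi_z(p)=R(p)-h(1+p/z)$, with $p/\infty=0$. Let $z_0=\infty$. Let $z_{l+1}$ be the largest zero of $\Phi_{z_l}$ in $[0,z_l)$, and stop if there is none.

The point $z_1$ exists and lies in $(0,\bar v)$. For finite $z$ we have $\Phi_z(z)<0$, so the recursion is well defined. From $R(z_{l+1})\le2h-\Delta$ we get $z_{l+1}\le(1-\Delta/h)z_l$. Also $z_{l+1}\ge R(z_{l+1})\ge h$. The sequence therefore ends at some $z_m$. Put $z_{m+1}=0$. Assign the key $l\bmod2$ to values in $[z_l,z_{l-1})$, for $1\le l\le m+1$. Let $Z_j=\{z_l:1\le l\le m,\ l\equiv j\bmod2\}$.

\textit{Check the revenues.}
We claim that $\Pr(v\ge z_l,\ k\equiv l)=h/z_l$ for $0\le l\le m$, where congruences are modulo two. This is trivial for $l=0$. Suppose that it holds for $l-1$, and take $p\in[z_l,z_{l-1})$. Key $l-1$ has no mass on this interval, so its mass above $p$ is $h/z_{l-1}$. Hence
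\[
p\Pr(v\ge p,\ k\equiv l-1)=\frac{hp}{z_{l-1}}\le h,
\qquad
p\Pr(v\ge p,\ k\equiv l)=h+\Phi_{z_{l-1}}(p).
\]
The function $\Phi_{z_{l-1}}$ is negative on $(z_l,z_{l-1})$ by continuity and the choice of $z_l$, and it vanishes at $z_l$ if $l\le m$. This proves the claim and (i), including on the last interval.

\textit{Check the spacing.}
For small $\Delta$, we have $R>h$ on $[p^*-3\omega,p^*+3\omega]$, so $z_1>p^*+3\omega$. If $p^*+3\omega<z\le\bar v$, then \eqref{eq:curvature} gives
\[
\Phi_z(p^*+2\omega)\ge-(1+4\Lambda)\Delta+h\omega/\bar v>0
\]
for small $\Delta$. The successor of such a term therefore exists and exceeds $p^*+2\omega$.

Now put $C_4=2\bar v(2+16\Lambda)/r$, and suppose that $|z-p^*|\le3\omega$. For small $\Delta$, the point $z-C_4\Delta$ lies within $4\omega$ of $p^*$, and
\[
\Phi_z(z-C_4\Delta)\ge-(1+16\Lambda)\Delta+hC_4\Delta/\bar v>0 .
\]
The successor of such a term exists and exceeds $z-C_4\Delta$. Thus the sequence enters $(p^*+2\omega,p^*+3\omega]$ and then descends in steps shorter than $C_4\Delta$ until it passes $p^*-3\omega$. Its terms alternate between $Z_0$ and $Z_1$, which proves (ii).
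\end{proof}

\subsection{The lower bounds}

\textit{Construct two nearly identical menus.}
Apply Lemma~\ref{lem:interlace} to each buyer with the same $\Delta$. Let $\xi$ be uniform on one of the two windows
\[
[p^*-\omega,\ p^*-\omega/2]\qquad\text{or}\qquad[p^*+\omega/2,\ p^*+\omega].
\]
The function $U(v)=\Exp_\xi[(v-\xi)^+]$ is convex, is affine on each side of the window, and satisfies $U''\le2/\omega$.

Obtain $U_j$ from $U$ by linear interpolation between consecutive points of $Z_j$, leaving $U$ unchanged outside their range. For small $\Delta$, part (ii) of the lemma shows that $Z_j$ extends beyond the window on both sides. Hence $U_j(v)=\int(v-p)^+G_j(dp)$ for a probability measure $G_j$ on $Z_j$. Interpolation intervals that meet the window have length at most $2C_4\Delta$, so
\begin{equation}\label{eq:menus}
0\le U_j-U\le\frac18\,(2C_4\Delta)^2\,\frac2\omega=C_4^2\Delta^{3/2}=:D .
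\end{equation}
Menu $j$ assigns to report $z$ the allocation probability $G_j([0,z])$ and the payment $\int p\one\{p\le z\}\,G_j(dp)\le\bar v$. A buyer with value $v$ obtains $U_j(v)$ from this menu by reporting truthfully, and she cannot obtain more. By part (i) of the lemma, the menu earns the monopoly revenue of segment $j$.

\textit{Enforce the segments.}
Use the parity rule on all buyers with strength $\gamma$ and scores $a_i=k_i-\Exp[k_i]$. By part (i), each key value has probability at least $r_i/(2\bar v)$. The variances of the scores are therefore bounded away from zero. With $Y_1$ as in \eqref{eq:simple}, the statistic $\hat k_i=\Exp[k_i]+Y_1$ satisfies
\[
\Exp[\hat k_i\mid s,v_i]=k_i,\qquad \max\{|\hat k_i|,|1-\hat k_i|\}\le C_5/\varepsilon .
\]
If buyer $i$'s report has key $j$, apply menu $j$ to it. In addition, charge $D\hat k_i$ if $j=0$ and $D(1-\hat k_i)$ if $j=1$.

The additional charge has expectation zero if the reported key is correct and $D$ if it is not. By \eqref{eq:menus}, a report with the wrong key yields at most $U(v_i)$, while the truthful report yields $U_{k_i}(v_i)\ge U(v_i)\ge0$. The mechanism is feasible. It attains the bound of Lemma~\ref{lem:upper}, so it is optimal even without the cap.

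\textit{Compute the payoffs.}
Take $\Delta=(c_0\eta)^{2/3}$ for a sufficiently small constant $c_0>0$. Transfers are at most $\bar v+C_5C_4^2c_0\eta/\varepsilon\le B$ in absolute value. Each buyer pays $2h=r_i+\Delta$ in expectation, so $\pi=\pi^*+n\Delta$.

Her surplus lies between $\Exp[U(v_i)]$ and $\Exp[U(v_i)]+D$. The lower window gives
\[
u_i-u_i^0\ge\frac\omega2[1-F_i(p_i^*)],
\]
and the upper window gives
\[
u_i^0-u_i\ge\frac\omega2[1-F_i(p_i^*+\omega/2)]-C_4^2\omega^3 .
\]
For small $c_0$, both bounds are at least a positive constant times $\omega=(c_0\eta)^{1/3}$. Using the same choice of window for all buyers proves (c). \qed

\section{Proof of Theorem~\ref{thm:general}}\label{sec:generalproof}

\textit{The signal.}
Each key takes at least three values. We can therefore choose nonzero orthogonal scores $a_i,b_i$ that, together with the constants, span the quadratic polynomials in $k_i$. For small $\gamma\in(0,1)$, the rule
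\[
\sigma(s\mid\theta)=\frac12\Bigl[1+\frac{s\gamma}2\Bigl(\prod_ia_i+\prod_ib_i\Bigr)\Bigr]
\]
is a mixture of two admissible parity rules.

The functions $H=\prod_{j\ne i}a_j$ and $H'=\prod_{j\ne i}b_j$ are nonzero, orthogonal, and centered. Given $(s,\theta_i)$, the density of $\theta_{-i}$ relative to its prior is $1+s\gamma(a_iH+b_iH')/2$. Suitable multiples of $sH$ and $sH'$ thus have conditional means $a_i$ and $b_i$. Consequently, for each key value $j$, there is a bounded function $Y_{ij}(s,\theta_{-i})$ with
\[
\Exp[Y_{ij}\mid s,\theta_i]=(k_i-j)^2 .
\]

\textit{The mechanism.}
At reports $\hat\theta$, run $M^{g(\hat\theta)}$, and charge buyer $i$ an additional $DY_{ij}$ with $j=g_i(\hat\theta_i)$. This charge has expectation zero if she reports the correct key and at least $D$ otherwise. Values and the transfers of the mechanisms $M^k$ are bounded, so a large $D$ deters every report with a wrong key.

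Conditional on $(s,k)$, types have the same law as conditional on $k$ alone. Thus IC for reports with the correct key, and IR, follow from those of $M^k$ by averaging over $k_{-i}$. The outcomes and ex ante payoffs are as asserted. The seller's expected profit given $s$ is $\Exp[\Pi(k)\mid s]$, where $\Pi(k)$ is the profit of $M^k$.

\textit{Optimality.}
Take any feasible mechanism. As in Lemma~\ref{lem:upper}, conditional on $(s,k_i)$, the type $\theta_i$ has the law of its segment and is independent of $\theta_{-i}$. Averaging over $\theta_{-i}$ gives a single-buyer mechanism that satisfies IC and IR on that segment.

In a separable problem, its profit is at most the optimal single-buyer profit $\Pi_i(k_i)$ of the segment. The same averaging shows that $\Pi(k)=\sum_i\Pi_i(k_i)$. Hence total profit given $s$ is at most $\Exp[\Pi(k)\mid s]$.

In a single-parameter problem, let $\varphi_i(v_i)$ be the ironed virtual value of $v_i$ within its segment. We use the theorem of \citet{Myerson}, which does not require densities \citep{MS}. It gives two facts. First, the expected payment in a single-buyer mechanism satisfying IC and IR is at most the expected product of the ironed virtual value and the allocation. Second, with independent values, optimal profit equals the expected maximum of ironed virtual surplus, so
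\[
\Pi(k)=\Exp\Bigl[\max_{x\in X}\Bigl\{\sum_i\varphi_i(v_i)x_i-\zeta(x)\Bigr\}\Bigm|k\Bigr].
\]
Apply the first fact conditional on each $(s,k_i)$. Profit given $s$ is then at most $\Exp[\sum_i\varphi_i(v_i)x_i-\zeta(x)\mid s]$, which is at most $\Exp[\Pi(k)\mid s]$ by the second fact. \qed

\begin{thebibliography}{99}

\bibitem[Alijani et~al.(2022)]{ABMW}
Alijani, R., S. Banerjee, K. Munagala, and K. Wang (2022): ``The Limits of an Information Intermediary in Auction Design,'' \emph{ACM Conference on Economics and Computation}. arXiv:2009.11841.

\bibitem[Balseiro et~al.(2024)]{BBC}
Balseiro, S.~R., O. Besbes, and F. Castro (2024): ``Mechanism Design under Approximate Incentive Compatibility,'' \emph{Operations Research}, 72. arXiv:2103.03403.

\bibitem[Bergemann et~al.(2015)]{BBM}
Bergemann, D., B. Brooks, and S. Morris (2015): ``The Limits of Price Discrimination,'' \emph{American Economic Review}, 105.

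\bibitem[Blanc et~al.(2025)]{BPP}
Blanc, G., W. Pires, and T. Pitassi (2025): ``Differential Privacy from Axioms,'' arXiv:2511.21876.

\bibitem[Cr\'emer and McLean(1988)]{CM}
Cr\'emer, J., and R.~P. McLean (1988): ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica}, 56.

\bibitem[Dwork et~al.(2006)]{DMNS}
Dwork, C., F. McSherry, K. Nissim, and A. Smith (2006): ``Calibrating Noise to Sensitivity in Private Data Analysis,'' \emph{Theory of Cryptography Conference}.

\bibitem[Dwork and Naor(2010)]{DN}
Dwork, C., and M. Naor (2010): ``On the Difficulties of Disclosure Prevention in Statistical Databases or the Case for Differential Privacy,'' \emph{Journal of Privacy and Confidentiality}, 2.

\bibitem[Fallah et~al.(2024)]{FJMM}
Fallah, A., M.~I. Jordan, A. Makhdoumi, and A. Malekian (2024): ``The Limits of Price Discrimination Under Privacy Constraints,'' arXiv:2402.08223.

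\bibitem[Haghpanah and Siegel(2022)]{HS}
Haghpanah, N., and R. Siegel (2022): ``The Limits of Multiproduct Price Discrimination,'' \emph{American Economic Review: Insights}, 4.

\bibitem[Hoeffding(1948)]{Hoeffding}
Hoeffding, W. (1948): ``A Class of Statistics with Asymptotically Normal Distribution,'' \emph{Annals of Mathematical Statistics}, 19.

\bibitem[Kifer and Lin(2012)]{KL}
Kifer, D., and B.-R. Lin (2012): ``An Axiomatic View of Statistical Privacy and Utility,'' \emph{Journal of Privacy and Confidentiality}, 4.

\bibitem[Kosmopoulou and Williams(1998)]{KW}
Kosmopoulou, G., and S.~R. Williams (1998): ``The Robustness of the Independent Private Value Model in Bayesian Mechanism Design,'' \emph{Economic Theory}, 12.

\bibitem[Kr\"ahmer(2020)]{Kraehmer}
Kr\"ahmer, D. (2020): ``Information Disclosure and Full Surplus Extraction in Mechanism Design,'' \emph{Journal of Economic Theory}, 187.

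\bibitem[Kuwahara and Mikami(2026)]{KM}
Kuwahara, K., and S. Mikami (2026): ``Privacy-Preserving Disclosure and Welfare,'' arXiv:2611.32072.

\bibitem[Kuwahara et~al.(2026)]{KMY}
Kuwahara, K., S. Mikami, and Y. Yamamoto (2026): ``Public vs Private Communication in Bayesian Games,'' arXiv:2612.43542.

\bibitem[McAfee and Reny(1992)]{MR}
McAfee, R.~P., and P.~J. Reny (1992): ``Correlated Information and Mechanism Design,'' \emph{Econometrica}, 60.

\bibitem[Monteiro and Svaiter(2010)]{MS}
Monteiro, P.~K., and B.~F. Svaiter (2010): ``Optimal Auction with a General Distribution: Virtual Valuation without Densities,'' \emph{Journal of Mathematical Economics}, 46.

\bibitem[Myerson(1981)]{Myerson}
Myerson, R.~B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6.

\bibitem[Rassouli et~al.(2020)]{RRG}
Rassouli, B., F.~E. Rosas, and D. G\"und\"uz (2020): ``Data Disclosure under Perfect Sample Privacy,'' \emph{IEEE Transactions on Information Forensics and Security}, 15.

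\bibitem[Riordan and Sappington(1988)]{RS}
Riordan, M.~H., and D.~E.~M. Sappington (1988): ``Optimal Contracts with Public Ex Post Information,'' \emph{Journal of Economic Theory}, 45.

\bibitem[Robert(1991)]{Robert}
Robert, J. (1991): ``Continuity in Auction Design,'' \emph{Journal of Economic Theory}, 55.

\bibitem[Strack and Yang(2024)]{SY}
Strack, P., and K.~H. Yang (2024): ``Privacy-Preserving Signals,'' \emph{Econometrica}, 92.

\end{thebibliography}

\end{document}
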